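\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{bq}[thm]{Main Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dl}{d_{\mathrm{low}}}

\title{Language Generation From Partial Enumeration:\\ Exact Density Bounds for Every Collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In language generation in the limit, an adversary lists strings from an unknown language $K$ in a countable collection, and an algorithm must eventually output only new strings of $K$. Kleinberg and Wei showed that if the listed set $C$ has lower density $\alpha$ in $K$, then the outputs can have lower density $\alpha/2$. For $C=K$, Cai, Li, Shen, Wang and Zhang raised $1/2$ to $1-1/e$ using randomization, and handled finitely many orderings of the strings at once.

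We determine the optimal guarantee for every collection, every target and every $\alpha$. Let $\beta\ge\alpha$ be the infimum of the lower densities of the finite intersections of candidate languages that contain $C$. One deterministic algorithm achieves $\beta/2$ and one randomized algorithm achieves $(1-1/e)\beta$, and each attains the minimax value on every collection. The guarantees hold for countably many orderings at once. More generally, they hold along arbitrary families of finite test sets with $e^{o(n)}$ members of size $n$. This growth condition is sharp, and for deterministic algorithms we find the optimal bound at every exponential growth rate. Finally, under full enumeration, the constants $1/2$ and $1-1/e$ can be reached with membership queries alone.
\end{abstract}

\tableofcontents

\section{Introduction}

Large language models learn from examples of valid text and then produce valid text that they have not seen. One way to study this ability, apart from any particular architecture, goes back to the work of Gold and Angluin on learning from positive examples \cite{Gold,Angluin}. There an adversary lists a language $K$ from a known countable collection $\X=\{L_1,L_2,\dots\}$, and the learner must eventually name $K$. This is often impossible. Kleinberg and Mullainathan \cite{KM} asked only for new strings of $K$, and proved that such \emph{generation in the limit} is possible for every countable collection.

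We use the \emph{partial enumeration} model of Kleinberg and Wei \cite{KW}. Strings are identified with elements of $\N=\{1,2,\dots\}$, and all languages are infinite. An \emph{enumeration} is a sequence $w_1,w_2,\dots$, possibly with repetitions, whose range $C$ is an infinite subset of some $K\in\X$. It is \emph{full} if $C=K$. After seeing $S_t=\{w_1,\dots,w_t\}$, the algorithm outputs a string $o_t$. The algorithm is \emph{valid} if, for every enumeration and every $K\in\X$ containing its range, $o_t\in K\setminus S_t$ for all large $t$. We write $O=\{o_t:o_t\notin S_t\}$. For a randomized algorithm, the enumeration is fixed independently of the random choices, and guarantees are required to hold almost surely.

\paragraph{Breadth and Validity.}
A valid algorithm may produce a negligible part of $K$. Kleinberg and Wei \cite{KW25} proposed measuring its breadth by density.

\begin{defn}
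Fix an ordering of the strings, that is, a listing of $\N$ without repetition. If $K[n]$ consists of the first $n$ strings of $K$, the \emph{lower density} of $A$ in $K$ is $\dl(A,K)=\liminf_{n}|A\cap K[n]|/n$.
\end{defn}

They first obtained $\dl(O,K)\ge1/8$ under full enumeration \cite{KW25}. They then proved that a deterministic algorithm achieves $\alpha/2$ whenever $\dl(C,K)\ge\alpha$, and that some collections allow no more \cite[Theorem 1.6]{KW}. Cai, Li, Shen, Wang and Zhang \cite{CLSWZ} gave a simpler proof. For full enumeration they also showed that the optimal randomized constant is $1-1/e$, and that $1/2$ and $1-1/e$ can be achieved for finitely many orderings simultaneously.

These results leave three gaps. The bound $\alpha/2$ describes only the worst collection, and says nothing when $\alpha=0$. Breadth is checked only on the prefixes of finitely many orderings. And the algorithms decide inclusions between infinite languages, or whether an intersection is infinite, whereas the algorithm of \cite{KM} needs only membership queries.

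\begin{bq}
For a given collection, what is the best density that a valid algorithm can guarantee? In how many senses can it be guaranteed at once, and with what access to the languages?
\end{bq}

\subsection{The Present Work: Exact Density Bounds for Every Collection}

Let $\Int$ consist of the infinite sets that are intersections of finitely many (at least one) languages of $\X$. If $C\subseteq I\in\Int$, then each language defining $I$ could be the target, so validity forces $O\setminus I$ to be finite. No valid algorithm can therefore exceed
\[
\beta(C,K)=\inf\{\dl(I,K): I\in\Int,\ C\subseteq I\}.
\]
Clearly $\beta(C,K)\ge\dl(C,K)$. Our first result shows that this larger quantity can replace $\alpha$.

\begin{thm}\label{thm:orders}
For every countable collection $\X$ and every countable set of orderings, there are a valid deterministic algorithm and a valid randomized algorithm with the following property. For every $K\in\X$, every enumeration of an infinite $C\subseteq K$, and each of the orderings, they achieve respectively
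\[
\dl(O,K)\ge\tfrac12\,\beta(C,K)\qquad\text{and}\qquad \dl(O,K)\ge\left(1-\tfrac1e\right)\beta(C,K).
\]
\end{thm}

These algorithms are optimal on each individual collection.

\begin{thm}\label{thm:value}
Fix $\X$, a language $K\in\X$, an ordering, and $\alpha\in[0,1]$. Put
\[
\beta_K(\alpha)=\inf\{\dl(I,K): I\in\Int,\ I\subseteq K,\ \dl(I,K)\ge\alpha\}.
\]
The largest lower density in $K$ that a valid algorithm can guarantee, over all enumerations of infinite sets $C\subseteq K$ with $\dl(C,K)\ge\alpha$, is $\beta_K(\alpha)/2$ for deterministic algorithms and $(1-1/e)\beta_K(\alpha)$ for randomized algorithms. The algorithms of Theorem~\ref{thm:orders} attain these values for all $K$ and $\alpha$ simultaneously.
\end{thm}

\begin{example}
Let $L_i$ be the multiples of $i$, and take $K=\N$ in its usual order. Then $\beta(C,K)=1/\gcd(C)$. For $\alpha>0$ the deterministic optimum is $1/(2\lfloor1/\alpha\rfloor)$, which equals $1/2$ as soon as $\alpha>1/2$. If the adversary lists only the primes, the bound $\alpha/2$ is zero, while Theorem~\ref{thm:orders} gives $1/2$ and $1-1/e$.
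\end{example}

\subsection{From Orderings to Test Families}

Theorem~\ref{thm:orders} uses nothing about prefixes except that there are few of each size. All logarithms below are natural.

\begin{defn}
A \emph{test family} $\T$ is an infinite family of nonempty finite subsets of $\N$ with a finite number $N_\T(n)$ of members of each size $n$. Its \emph{growth rate} is $h(\T)=\limsup_n n^{-1}\log N_\T(n)\in[0,\infty]$. We put
\[
d_\T(A)=\liminf_{T\in\T,\ |T|\to\infty}\frac{|A\cap T|}{|T|},\qquad
\beta_\T(C)=\inf\{d_\T(I):I\in\Int,\ C\subseteq I\}.
\]
\end{defn}

The prefixes $K[n]$ form a family of growth rate zero. So do the arithmetic progressions of length $n$, over all $n$, whose first term and difference are at most $e^{\sqrt n}$.

Let $H(y)=-y\log y-(1-y)\log(1-y)$. For $u\in[0,\infty]$, let $\delta(u)$ be the solution $y\in[0,1/2]$ of $H(y)=\max(\log2-u,0)$. Thus $\delta(0)=1/2$, and $\delta(u)=0$ for $u\ge\log2$. We read $\beta\,\delta(h/\beta)$ as $0$ when $\beta=0$.

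\begin{thm}\label{thm:main}
Let $\X$ be a countable collection and let $\T_1,\T_2,\dots$ be test families.
\begin{enumerate}
\item[(a)] There is a valid deterministic algorithm such that, for every enumeration and every $j$,
\[
d_{\T_j}(O)\ge\beta\,\delta(h/\beta),\qquad\text{where }\beta=\beta_{\T_j}(C)\text{ and }h=h(\T_j).
\]
In particular $d_{\T_j}(O)\ge\beta_{\T_j}(C)/2$ if $h(\T_j)=0$.
\item[(b)] If all the families have growth rate zero, there is a valid randomized algorithm such that, for every enumeration, almost surely $d_{\T_j}(O)\ge(1-1/e)\beta_{\T_j}(C)$ for every $j$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:orders} is the case of one prefix family for each language and each ordering. The dependence on the growth rate cannot be improved.

\begin{thm}\label{thm:sharp}
Let $0<h<\infty$.
\begin{enumerate}
\item[(a)] For each $\beta\in(0,1]$ there are a collection $\{\N,I\}$ and a test family with $h(\T)\le h$ and $\beta_\T(I)=\beta$ such that every valid deterministic algorithm has $d_\T(O)\le\beta\,\delta(h/\beta)$ on some enumeration of $I$.
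\item[(b)] There is a test family with $h(\T)\le h$ for which no randomized algorithm guarantees $d_\T(O)\ge1-1/e$, even for $\X=\{\N\}$ under full enumeration.
\end{enumerate}
\end{thm}

Kleinberg and Wei have also studied lower Banach density \cite{KWBanach,KWlocal}. That notion has infinitely many tests of each size, so it lies outside our setting. Its optimum can be zero even under full enumeration.

\subsection{Generation with Membership Queries}

A \emph{membership-query algorithm} learns about $\X$ only by asking whether $x\in L_i$. It may also ask for the $n$th string of the $j$th ordering. It must finish each step in finite time.

\begin{thm}\label{thm:query}
There are a deterministic and a randomized membership-query algorithm with the following property. For every countable collection, every sequence of orderings, and every full enumeration of a language $K$ in the collection, they eventually output only unseen strings of $K$, and they achieve $\dl(O,K)\ge1/2$ and $\dl(O,K)\ge1-1/e$, respectively, in all the orderings.
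\end{thm}

Under partial enumeration, a deterministic membership-query algorithm cannot even be valid (Proposition~\ref{prop:noquery}).

\subsection{Techniques and Related Work}

Our algorithms draw their outputs from a \emph{hull}: a set that grows as the adversary reveals strings, and whose limit is contained in $K$ up to finitely many exceptions. Each string is checked against a number of candidate languages that depends on the string and not on the time. A cutoff of this kind is used for memoryless generation in \cite{KMSV}. Reveals outside the hull play the role of the switch losses of \cite{CLSWZ}. The use of occasional steps to collect strings that the adversary never lists appears in \cite{LHSGJG}, for algorithms that may leave the target infinitely often.

Inside the hull, the deterministic algorithm follows the potential method of Erd\H{o}s and Selfridge \cite{ES}, in its form for discrepancy games \cite{AKSS,Beck}. Discrepancy arguments also enter the work on Banach density \cite{KWBanach,KWlocal}.

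The link between randomized generation and online matching \cite{KVV} is due to Cai et al.\ \cite{CLSWZ}, as is the plan of lifting a strategy for a finite game. They handle several orderings by grouping the strings so that each prefix splits few groups. A general test family admits no such grouping. We instead combine the Erd\H{o}s--Selfridge potential with the trade-off function $1-e^{y-1}$ of online allocation \cite{MSVV}. The main technical step is to make the resulting fractional strategy move slowly enough to be rounded online with negligible loss.

\section{Generation in the Limit from a Growing Hull}\label{sec:hull}

Call a string \emph{fresh} at a given moment if it has been neither revealed nor output. All our algorithms output fresh strings. A finite collection is listed with repetitions.

Suppose each string $x$ has a \emph{level} $\kappa(x)\in\N$, and that each set $X_k=\{x:\kappa(x)\le k\}$ is finite. For $S\subseteq\N$ define
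\[
I_k(S)=\bigcap\{L_i:i\le k,\ S\subseteq L_i\},\qquad D(S)=\{x:x\in I_{\kappa(x)}(S)\},
\]
where an empty intersection is $\N$. We call $D(S)$ the \emph{hull} of $S$. It contains $S$. We put $S_0=\emptyset$.

\begin{lem}\label{lem:hull}
For every enumeration with range $C$, the following hold.
\begin{enumerate}
\item[(i)] The sets $D(S_t)$ increase with $t$, and their union is $D(C)$.
\item[(ii)] If $C\subseteq L_z$, then $D(C)\setminus L_z$ is finite.
\item[(iii)] $I_k(C)\cap X_k\subseteq D(C)$ for every $k$.
\item[(iv)] At most $k$ steps $t$ have $w_t\in X_k\setminus D(S_{t-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $k$, the set $I_k(S_t)$ increases with $t$. It equals $I_k(C)$ for large $t$, since each of $L_1,\dots,L_k$ that fails to contain $C$ eventually fails to contain $S_t$. This gives (i). Every string of $D(C)$ with level at least $z$ lies in $L_z$, which gives (ii). Part (iii) holds because $I_k(C)$ decreases with $k$. At a step counted in (iv), some $L_i$ with $i\le k$ contains $S_{t-1}$ but not $w_t$. This happens at most once for each $i$.
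\end{proof}

The current hull may contain no fresh string. For that case we borrow the intersection rule of \cite{KW}. The \emph{default string} at step $t$ is the least fresh string of $I_r(S_t)$, where $r$ is the largest integer in $[0,t]$ for which this set is infinite.

\begin{lem}\label{lem:valid}
An algorithm that outputs, at each step $t$, either a fresh string of $D(S_t)$ or the default string is valid.
\end{lem}

\begin{proof}
Let $C\subseteq K=L_z$. For large $t$ we have $t\ge z$, and $I_z(S_t)=I_z(C)\supseteq C$ is infinite. The default string then lies in $I_z(C)\subseteq K$. The other outputs are distinct strings of $D(C)$, so only finitely many lie outside $K$.
\end{proof}

\paragraph{Choosing the levels.}
Given test families $\T_1,\T_2,\dots$, we choose integers $s_1<s_2<\cdots$ and set
\[
X_k=\{1,\dots,k\}\cup\bigcup\{T: T\in\T_j,\ j\le k,\ |T|<s_{k+1}\},\qquad \kappa(x)=\min\{k:x\in X_k\},
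\]
with $X_k=\emptyset$ for $k\le0$. A test $T$ has \emph{scale} $k$ if $s_k\le|T|<s_{k+1}$. A test of $\T_j$ with scale $k\ge j$ is contained in $X_k$, and all but finitely many tests of $\T_j$ have such a scale. We require two conditions.
\begin{enumerate}
\item[(S1)] $s_k\ge k^2$ and $s_k\ge k|X_{k-2}|$.
\item[(S2)] $|I\cap T|\ge(d_{\T_j}(I)-1/k)|T|$ whenever $j\le k$, $T\in\T_j$, $|T|\ge s_k$, and $I$ is an intersection of some of $L_1,\dots,L_k$.
\end{enumerate}
The set $X_{k-2}$ is determined by $s_{k-1}$, and (S2) involves finitely many pairs $(j,I)$. So both conditions hold if each $s_k$ in turn is taken large enough.

\begin{lem}\label{lem:dense}
For every enumeration with range $C$ and every $j$, we have $d_{\T_j}(D(C))\ge\beta_{\T_j}(C)$.
\end{lem}

\begin{proof}
Let $C\subseteq L_z$, and let $T\in\T_j$ have scale $k\ge\max(j,z)$. Then $C\subseteq I_k(C)\in\Int$ and $T\subseteq X_k$. Lemma~\ref{lem:hull}(iii) and (S2) give $|D(C)\cap T|\ge|I_k(C)\cap T|\ge(\beta_{\T_j}(C)-1/k)|T|$.
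\end{proof}

\section{Achieving Optimal Density with a Deterministic Algorithm}\label{sec:det}

\subsection{Warm-up: A Single Ordering}

The hull already gives a short proof of the bound $\beta(C,K)/2$, and hence of $\alpha/2$, for one ordering. Take the usual order of $\N$, and choose the levels for the prefix families of $L_1,L_2,\dots$. At step $t$, output the least fresh string of $D(S_t)$, or the default string if there is none. This algorithm is valid by Lemma~\ref{lem:valid}.

Let $M$ be the set of strings that are fresh when revealed. No $x\in D(C)$ stays fresh forever, since all sufficiently late outputs would then be distinct strings below $x$. Thus $D(C)\subseteq O\cup M$.

If $t\ge2$ and $w_t\in D(S_{t-1})$ is fresh when revealed, then $o_{t-1}<w_t$. Let $T=K[n]$, with $n$ large, have scale $k$. By Lemma~\ref{lem:hull}(iv), the map $w_t\mapsto o_{t-1}$ sends all but $k+1$ strings of $M\cap T$ injectively into $(O\cap T)\cup(O\setminus K)$. Hence
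\[
2|O\cap T|\ge|D(C)\cap T|-k-1-|O\setminus K|.
\]
Since $k\le\sqrt n$ and $O\setminus K$ is finite, Lemma~\ref{lem:dense} gives $\dl(O,K)\ge\beta(C,K)/2$.

\subsection{Optimal Bound for Test Families}\label{sec:potential}

For general tests we replace the least fresh string by the most valuable one. For $T\in\T_j$ define
\begin{equation}\label{eq:lambda}
\lambda_{j,T}=\frac{1}{2^{j+1}\,|T|^2\,N_{\T_j}(|T|)}.
\end{equation}
These weights sum to less than $1$. For fixed $j$ they satisfy $\log(1/\lambda_{j,T})\le(h(\T_j)+o(1))|T|$ as $|T|\to\infty$. Also fix positive numbers $p_\rho$ with sum $1$, indexed by the rationals $\rho\in(0,1)$.

\paragraph{Exempt steps, potential, and values.}
Step $t$ is \emph{exempt} if $w_t\notin D(S_{t-1})$, or if $\kappa(w_t)>\kappa(w_s)$ for all $s<t$. Step $1$ is exempt, and there are infinitely many exempt steps because $C$ is infinite. By Lemma~\ref{lem:hull}(iv), at most $2k$ exempt steps reveal a string of $X_k$.

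In this subsection, $M$ denotes the set of strings revealed while fresh at steps that are not exempt. Using the current sets $M$ and $O$, define
\[
\varphi_{j,T,\rho}=\lambda_{j,T}\,p_\rho\,(1+\rho)^{|M\cap T|}(1-\rho)^{|O\cap T|},\qquad
\Phi=\sum_{j,T,\rho}\varphi_{j,T,\rho},\qquad
v(x)=\sum_{j,T,\rho:\ x\in T}\rho\,\varphi_{j,T,\rho}.
\]
After $t$ steps, $\Phi\le2^t$. Each test is finite, so dominated convergence gives $v(x)\to0$ as $x\to\infty$. Thus $v$ attains a maximum on every nonempty set of strings.

\paragraph{Algorithm.}
At step $t$, update $M$ and output a fresh string of $D(S_t)$ that maximizes $v$. If $D(S_t)$ has no fresh string, output the default string.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Validity follows from Lemma~\ref{lem:valid}. Let $\Phi_t$ be the potential just before $o_t$ is chosen. Let $g_t$ be the largest value of a fresh string of $D(S_t)$ at that moment, or $0$ if there is none.

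The output $o_t$ lowers $\Phi$ by at least $g_t$ and increases no value. If $w_{t+1}$ is added to $M$, then it was a fresh string of $D(S_t)$, so it raises $\Phi$ by at most $g_t$. Otherwise it leaves $\Phi$ unchanged. Therefore $\Phi_{t+1}\le\Phi_t$ for all $t$, and $\Phi_{t+1}\le\Phi_t-g_t$ when step $t+1$ is exempt. Since $\Phi_1\le1$ and infinitely many steps are exempt,
\begin{equation}\label{eq:pot}
\Phi_t\le1\ \text{ for all }t,\qquad\text{and}\qquad\liminf_t g_t=0.
\end{equation}

Fix $j$ and let $T\in\T_j$ have scale $k\ge j$. The value of any $x\in T$ is always at least $\lambda_{j,T}\,p_{1/2}\,2^{-|T|-1}$. By \eqref{eq:pot} and Lemma~\ref{lem:hull}(i), no string of $D(C)\cap T$ stays fresh forever. The final counts $a=|M\cap T|$ and $c=|O\cap T|$ therefore satisfy
\[
a+c\ge|D(C)\cap T|-2k.
\]
The first part of \eqref{eq:pot} gives, for each rational $\rho\in(0,1)$,
\[
a\log(1+\rho)+c\log(1-\rho)\le\log\frac1{\lambda_{j,T}\,p_\rho}.
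\]

Write $d=d_{\T_j}(O)$, $\beta=\beta_{\T_j}(C)$ and $h=h(\T_j)$. Divide by $|T|$ and pass to a sequence of tests with $|T|\to\infty$ and $c/|T|\to d$. Since $k\le\sqrt{|T|}$, Lemma~\ref{lem:dense} yields
\[
(\beta-d)\log(1+\rho)+d\log(1-\rho)\le h.
\]
If $d\ge\beta/2$ we are done. Otherwise put $y=d/\beta<1/2$ and let $\rho\to1-2y$. We obtain $\beta(\log2-H(y))\le h$, so $y\ge\delta(h/\beta)$.
\end{proof}

\section{Achieving Optimal Density with a Randomized Algorithm}\label{sec:rand}

\subsection{A Finite Game}

An adversary fixes a sequence $x_1,x_2,\dots$ of distinct elements of a finite set $Q$, not necessarily exhausting $Q$, and reveals them one at a time. After each reveal, a player may \emph{name} one element of $Q$. A revealed element is \emph{missed} if it was not named before its reveal. Let $M$ be the set of missed elements.

\begin{lem}\label{lem:game}
Let $q\ge2$ be an integer. Suppose we are given a finite list of sets $T\subseteq Q$, with positive weights $\lambda_T$ of sum at most $1$. There is a randomized strategy, which names nothing after the first reveal, such that for every fixed sequence, every $T$ in the list, and every $n\ge\max(|T|,1)$,
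\[
\Pr\left[\,|M\cap T|>\frac{|T|}{e}+\frac{7n}{q}+q^5\log\frac2{\lambda_T}\right]\le\exp(-n/q^{24}).
\]
\end{lem}

We first build a deterministic fractional strategy and then round it. Put
\[
W=q^3,\qquad m=q^4,\qquad r=m-W,\qquad b=1+1/q,\qquad\eta=q^{-5}.
\]
For $0\le\ell\le m$, let $u_\ell=1-(1+1/m)^{\ell-m}$ and $F_\ell=\frac1m\sum_{i<\ell}u_i$. The numbers $u_\ell\in[0,1]$ decrease to $u_m=0$. Write $\theta=(1+1/m)^{-m}$, so that $\theta\le1/2$ and $\theta\le1/e+1/m$. Summing a geometric series gives
\begin{equation}\label{eq:identity}
u_\ell-F_\ell=1-\ell/m-\theta,\qquad F_\ell\le F_m=\theta.
\end{equation}

\paragraph{The fractional strategy.}
Each $z\in Q$ has a \emph{height} $\ell_z$, initially $0$. Each set $T$ has a weight $\varphi_T$, initially $\lambda_T$. The \emph{value} of an unrevealed element $z$ is $V_z=u_{\ell_z}\sum_{T\ni z}\varphi_T$. Step $t$ has two parts.
\begin{enumerate}
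\item \emph{Raise.} Among the unrevealed elements of height less than $m$, select $r$ of largest value, or all of them if there are fewer. Break ties by a fixed rule. For each selected $z$, multiply $\varphi_T$ by $1-\eta b\,u_{\ell_z}/r$ for every $T\ni z$, and then increase $\ell_z$ by one.
\item \emph{Reveal.} The element $x=x_t$ is revealed. Multiply $\varphi_T$ by $1+\eta u_{\ell_x}$ for every $T\ni x$.
\end{enumerate}
We think of $z$ as having been named to the extent $\ell_z/m$.

\begin{lem}\label{lem:frac}
For every $T$ in the list, the final heights satisfy
\[
\sum_{z\in T\ \mathrm{revealed}}\left(1-\frac{\ell_z}{m}\right)\le\left(\frac1e+\frac3q\right)|T|+q^5\log\frac2{\lambda_T}.
\]
\end{lem}

\begin{proof}
The strategy spreads its effort over $r$ elements, while the adversary can take the single most valuable one. So $\sum_T\varphi_T$ may increase, and we add a correction term. Let $\sigma_i$ be the sum of the $i$ largest values of unrevealed elements, padding with zeros if necessary, with $\sigma_0=0$. Define
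\[
G=\frac1r\sum_{i=0}^{r-1}\sigma_i,\qquad\Psi=\sum_T\varphi_T+\eta G.
\]
We claim that $\Psi$ does not increase over a step.

Let $\sigma$ be the value of $\sigma_r$ at the start of the step. Elements of height $m$ have value zero, so the selected values sum to $\sigma$. Put $\Delta_T=(b/r)\sum u_{\ell_z}$, where the sum is over the selected $z\in T$, with their heights before the raise. Then $\Delta_T\le2$ and $\sum_T\varphi_T\Delta_T=b\sigma/r$. The raise multiplies $\varphi_T$ by at most $e^{-\eta\Delta_T}\le1-\eta(1-\eta)\Delta_T$. It therefore lowers $\sum_T\varphi_T$ by at least $\eta(1-\eta)b\sigma/r$.

Use one prime for quantities after the raise, and two primes for quantities after the reveal. The raise increases no value, so $G'\le G$ and $G'\le\sigma_r'\le\sigma$. Revealing $x$ adds $\eta V_x'$ to $\sum_T\varphi_T$, and multiplies each remaining value by at most $1+\eta$. Since $x$ leaves the set of unrevealed elements, $\sigma_i''\le(1+\eta)(\sigma_{i+1}'-V_x')$. Averaging over $0\le i<r$ gives
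\[
V_x'+G''\le(1+\eta)\left(G'+\sigma_r'/r\right)\le G+\eta\sigma+(1+\eta)\sigma/r.
\]
The total change in $\Psi$ is thus at most
\[
\frac{\eta\sigma}{r}\bigl(\eta r+1+\eta-(1-\eta)b\bigr)=\frac{\eta\sigma}{r}\left(\eta(r+1+b)-\frac1q\right)\le0,
\]
because $r+1+b\le m$ and $\eta m=1/q$. This proves the claim. Initially $\Psi\le1+\eta r\le2$, so at the end $\varphi_T\le2$ for every $T$.

Now let $\gamma=bm/r=(q+1)/(q-1)\le1+4/q$. Fix $z\in T$, and let $\chi_z$ be $1$ if $z$ is revealed and $0$ otherwise. The factors that $z$ contributes to $\varphi_T$ have the form $1+\eta a$ with $|a|\le1$. These numbers $a$ sum to $\chi_zu_{\ell_z}-\gamma F_{\ell_z}$, and their squares sum to at most $1+\gamma^2/m\le2$. By \eqref{eq:identity} and the inequality $\log(1+\eta a)\ge\eta a-\eta^2a^2$, the logarithm of the product of these factors is at least
\[
\eta\bigl(\chi_z(1-\ell_z/m)-\theta-(\gamma-1)\theta-2\eta\bigr)\ge\eta\bigl(\chi_z(1-\ell_z/m)-1/e-3/q\bigr).
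\]
Sum over $z\in T$ and use $\log(\varphi_T/\lambda_T)\le\log(2/\lambda_T)$.
\end{proof}

\paragraph{Rounding.}
Give the elements independent thresholds $\tau_z$, uniform on $\{1,\dots,m\}$. An element $z$ \emph{falls due} in the step in which its height is raised to $\tau_z$. Divide the steps into consecutive \emph{rounds} of $W$ steps. A round \emph{overflows} if more than $W$ elements fall due in it. If round $i$ does not overflow, the player names the elements that fell due in it in a fixed order, one after each reveal of round $i+1$. Nothing else is named. In particular, nothing is named during the first round.

\begin{proof}[Proof of Lemma~\ref{lem:game}]
The sequence is fixed, so the whole run of the fractional strategy is deterministic. Suppose an element falls due in a round $i$ that does not overflow, and is revealed in round $i+2$ or later. Then it is not missed. So a revealed element $z$ can be missed only in the following three ways.
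\begin{enumerate}
\item It never falls due. This has probability $1-\ell_z/m$, where $\ell_z$ is its final height.
\item It falls due in the round of its reveal or in the preceding round. Its height rises by at most $2W$ in those rounds, so this has probability at most $2W/m=2/q$.
\item It falls due in a round that overflows. Condition on $\tau_z$, which determines that round. The number of other elements falling due in the round is a sum of independent indicators. Its mean is at most $Wr/m=W-W/q$, so its variance is at most $W$. By Chebyshev's inequality, it reaches $W$ with probability at most $q^2/W=1/q$.
\end{enumerate}
Together with Lemma~\ref{lem:frac}, this gives
\[
\E|M\cap T|\le(1/e+6/q)|T|+q^5\log(2/\lambda_T).
\]

Call two elements, possibly equal, \emph{linked} if they are raised in a common round. An element is raised in at most $m$ rounds, and each round raises at most $Wm$ elements. So each element is linked to at most $m^2W=q^{11}$ elements. Whether $z$ is missed depends only on the thresholds of the elements linked to $z$.

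Let $c_y$ be the number of elements of $T$ linked to $y$. Changing $\tau_y$ changes $|M\cap T|$ by at most $c_y$. Also $c_y\le q^{11}$ and $\sum_yc_y\le q^{11}n$, so $\sum_yc_y^2\le q^{22}n$. McDiarmid's inequality \cite{McD} states that a function of independent variables with these bounded differences exceeds its mean by more than $s>0$ with probability at most $\exp(-2s^2/\sum_yc_y^2)$. Taking $s=n/q$ completes the proof.
\end{proof}

\subsection{From the Finite Game to Generation}\label{sec:lift}

Assume that every $\T_j$ has growth rate zero, and use the weights \eqref{eq:lambda}. By taking the $s_k$ large enough, we can add a third condition.
\begin{enumerate}
\item[(S3)] $2^{50k}\log(2/\lambda_{j,T})\le|T|$ whenever $j\le k$, $T\in\T_j$ and $|T|\ge s_k$.
\end{enumerate}

Partition the strings of level $k$ into at most $2^k$ finite \emph{cells}, according to which of $L_1,\dots,L_k$ contain them. Every hull is a union of cells. In particular, the cell of $w_t$ is contained in $D(S_t)$.

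Each cell $Q$ of level $k$ runs its own copy of the strategy of Lemma~\ref{lem:game}, with $q=4^k$. Its list consists of the sets $T\cap Q$, with weights $\lambda_{j,T}$, for $j\le k+1$, $T\in\T_j$ and $|T|<s_{k+2}$. Its sequence of reveals is the sequence of first appearances of strings of $Q$ in the enumeration. Let $M_Q$ be its set of missed strings.

\paragraph{Algorithm.}
If $w_t$ appears for the first time, pass it to the strategy of its cell. If that strategy names a fresh string, output it. In every other case, output the least fresh string of $D(S_t)$, or the default string if there is none.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:valid}, the algorithm is valid for every outcome of its random choices.

The enumeration enters infinitely many cells, and nothing is named on first entering a cell. So infinitely many steps seek the least fresh string of the hull. As in the warm-up, no string of $D(C)$ stays fresh forever. A string that is named before its first appearance belongs to $O$, since it is either output then or has been output already. It follows that
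\begin{equation}\label{eq:cover}
D(C)\setminus O\subseteq\bigcup_{Q\subseteq D(C)}M_Q.
\end{equation}

Let $T\in\T_j$ have size $n$ and scale $k\ge\max(j,2)$, and write $\lambda=\lambda_{j,T}$. Then $T\subseteq X_k$, and (S1) gives $|T\cap X_{k-2}|\le n/k$. There are at most $2^{k+1}$ cells of levels $k-1$ and $k$, and the trace of $T$ is on the list of each one. Apply Lemma~\ref{lem:game} to these cells. By (S3), the probability that any of its bounds fails is at most
\[
2^{k+1}\exp(-n/2^{48k})\le2^{k+1}(\lambda/2)^{4^k}\le\lambda.
\]
If none fails, the error terms add up to at most
\[
2^{k+1}\left(\frac{7n}{4^{k-1}}+4^{5k}\log\frac2\lambda\right)\le\frac{57n}{2^k}.
\]
The main terms $|T\cap Q|/e$, summed over those cells that lie in $D(C)$, add up to at most $|D(C)\cap T|/e$. Hence \eqref{eq:cover} gives
\begin{equation}\label{eq:final}
|O\cap T|\ge\left(1-\frac1e\right)|D(C)\cap T|-\frac nk-\frac{57n}{2^k}.
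\end{equation}
The weights $\lambda_{j,T}$ are summable. By the Borel--Cantelli lemma, almost surely \eqref{eq:final} holds for all but finitely many of the pairs $(j,T)$ considered. Lemma~\ref{lem:dense} finishes the proof.
\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

\subsection{Optimality on Every Collection}

The next lemma runs two known adversaries inside a finite intersection. One races the algorithm for fresh strings \cite{KW25,KW}. The other reveals a block in random order \cite{KVV,CLSWZ}.

\begin{lem}\label{lem:upper}
Let $\T$ be a test family and let $I\in\Int$. Every valid deterministic algorithm has $d_\T(O)\le d_\T(I)/2$ on some enumeration with range $I$. Every valid randomized algorithm has $\E\,d_\T(O)\le(1-1/e)d_\T(I)$ on some enumeration with range $I$.
\end{lem}

\begin{proof}
On any enumeration with range $I$, validity makes $O\setminus I$ finite (almost surely). So it suffices to bound $d_\T(O\cap I)$.

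We enumerate $I$ in stages. Stage $i$ begins by revealing the least unrevealed string of $I$. Let $t_i$ be the number of steps so far. Choose $T_i\in\T$ with $|T_i|\ge i\,t_i$ and $|I\cap T_i|\le(d_\T(I)+1/i)|T_i|$. The stage then reveals the set $B_i$ of unrevealed strings of $I\cap T_i$, in an order described below. The sets $T_i$ and $B_i$ can be fixed in advance, and $|O\cap I\cap T_i|\le|O\cap B_i|+t_i$.

Against a deterministic algorithm, reveal fresh strings of $B_i$ for as long as any remain, and then reveal the rest. Apart from its first $t_i$ outputs, the algorithm obtains at most one string of $B_i$ for each fresh string revealed. Hence $|O\cap B_i|\le(|B_i|+t_i)/2$, which proves the first statement.

Against a randomized algorithm, reveal each $B_i$ in an independent uniformly random order. Suppose $n=|B_i|\ge1$. Put $a=\lceil n/e\rceil$, and call the first $n-a$ reveals of $B_i$ \emph{early}. Consider the output made after $s$ reveals of $B_i$, where $1\le s<n-a$. If it is an unrevealed string of $B_i$, then its conditional probability of being revealed early is $1-a/(n-s)$. Allowing also for the first $t_i$ outputs and the $a$ late strings, we get
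\[
\E|O\cap B_i|\le t_i+a+\sum_{s=0}^{n-a-1}\left(1-\frac{a}{n-s}\right)=t_i+n-a\sum_{l=a+1}^{n}\frac1l=t_i+\left(1-\frac1e\right)n+O(1).
\]
Fatou's lemma gives $\E\,d_\T(O)\le(1-1/e)d_\T(I)$, where the expectation includes the random orders. Some fixed choice of the orders satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Suppose $C\subseteq K$ is infinite and $\dl(C,K)\ge\alpha$. If $C\subseteq I\in\Int$, then $I\cap K$ belongs to $\Int$ and has the same lower density in $K$ as $I$, which is at least $\alpha$. Thus $\beta(C,K)\ge\beta_K(\alpha)$, and Theorem~\ref{thm:orders} gives the lower bounds. Conversely, each set $I$ in the definition of $\beta_K(\alpha)$ is a permitted choice of $C$. Apply Lemma~\ref{lem:upper} to $I$ and the prefixes of $K$, and take the infimum over $I$.
\end{proof}

\subsection{Sharpness of the Growth Condition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
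(a) Put $y=\delta(h/\beta)$. Choose $n_1<n_2<\cdots$ with $\sum_{l<i}n_l=o(n_i)$, and let $r_i=\lceil\beta n_i\rceil$. Take mutually disjoint sets $B_i$ and $Z_i$, where $B_i$ consists of $r_i$ disjoint pairs and $|Z_i|=n_i-r_i$. Let $I=\bigcup_iB_i$.

A \emph{transversal} of $B_i$ contains exactly one string from each pair. We use the standard random construction of a covering code. A uniformly random transversal differs from a given one in at most $yr_i$ pairs with probability
\[
p\ge2^{-r_i}\binom{r_i}{\lfloor yr_i\rfloor}=\exp\bigl(-(\log2-H(y))r_i-O(\log r_i)\bigr).
\]
Since $2^{r_i}e^{-r_i}<1$, a union bound gives a set $\mathcal R_i$ of at most $\lceil r_i/p\rceil$ transversals such that every transversal differs from some member of $\mathcal R_i$ in at most $yr_i$ pairs. Let $\T=\{R\cup Z_i:i\ge1,\ R\in\mathcal R_i\}$. As $\log2-H(y)\le h/\beta$, we have $h(\T)\le h$. For the collection $\{\N,I\}$, we have $\beta_\T(I)=d_\T(I)=\beta$.

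The adversary reveals $B_1,B_2,\dots$ in turn. On reaching $B_i$, it sets aside the $o(n_i)$ pairs that contain an earlier output. Call any other pair \emph{open} until one of its strings has been revealed. If the algorithm has just output a string of an open pair, the adversary reveals the other string of that pair. Otherwise it reveals a string of any open pair. When no open pair remains, it reveals the rest of $B_i$.

The first string revealed from each open pair is fresh. So some transversal of $B_i$ contains only $o(n_i)$ strings of $O$, and some $R\in\mathcal R_i$ contains at most $yr_i+o(n_i)$. Validity makes $O\setminus I$ finite, so $O\cap Z_i=\emptyset$ for large $i$. Therefore $d_\T(O)\le\beta y$.

(b) Choose an integer $p\ge2$ with $\log(ep)/(p-1)\le h$. Take disjoint sets $B_i$ of size $pi$, and let $\T$ consist of all subsets of $B_i$ of size $(p-1)i$, over all $i$. Since $\binom{pi}{i}\le(ep)^i$, we have $h(\T)\le h$.

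Suppose $d_\T(O)\ge1-1/e$. Consider the test obtained from $B_i$ by deleting $i$ strings, as many as possible of them from $O$. It shows that $|O\cap B_i|\ge i+(1-1/e-o(1))(p-1)i$. Hence $O$ has density at least $1-1/e+1/(ep)$ along the family $\{B_i\}$. An algorithm for $\X=\{\N\}$ can be made valid without shrinking $O$, by replacing each output that has already been revealed with an unrevealed string. So Lemma~\ref{lem:upper} shows that this density cannot be guaranteed almost surely on every full enumeration.
\end{proof}

\section{Dense Generation with Membership Queries}\label{sec:query}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
List the prefix families, one for each language and ordering, as $\T_1,\T_2,\dots$ by a computable pairing of indices. Each test can be found with finitely many queries, because the languages are infinite. We use the construction of Section~\ref{sec:lift}, but drop (S2).

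Each family has one test of each size, so (S3) holds when $s_k\ge2^{200k}$. We can therefore compute numbers $s_k$ satisfying (S1) and (S3), and from them the levels, the cells and their lists. The strategy of Lemma~\ref{lem:game} needs only rational arithmetic and fair coins, as $q$ is a power of two.

At a step where no fresh string is named, we replace the earlier rule by the routine of Kleinberg and Mullainathan \cite{KM}, adjusted to avoid previous outputs. Call $i$ \emph{consistent} if $i\le t$ and $S_t\subseteq L_i$. If no index is consistent, output any fresh string. Otherwise, call a consistent index $i$ \emph{$p$-critical} if $L_i\cap\{1,\dots,p\}\subseteq L_{i'}$ for every consistent $i'<i$. The largest $p$-critical index $i(p)$ is nonincreasing in $p$, and hence eventually constant. So a search over $p=1,2,\dots$ finds a fresh string in $L_{i(p)}\cap\{1,\dots,p\}$, which we output.

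Let $K=L_z$ be fully enumerated. For large $t$, the index $z$ is consistent, and every smaller consistent index belongs to a superset of $K$. Then $z$ is $p$-critical for all $p$, so $i(p)\ge z$ and the routine outputs a string of $K$. The remaining outputs are distinct strings of $D(K)$. By Lemma~\ref{lem:hull}(ii), the algorithm eventually outputs only strings of $K$.

Every string of $K$ is revealed, so each string of $K\setminus O$ lies in $M_Q$ for its cell $Q$. For a prefix $T$ of $K$, this replaces \eqref{eq:cover} in the derivation of \eqref{eq:final}, and $D(K)\cap T=T$. We conclude that almost surely $\dl(O,K)\ge1-1/e$ in every ordering.

For the deterministic algorithm, we change only the strategy within a cell. Put $\rho=1/q$ and $\varphi_T=\lambda_T(1+\rho)^{a_T}(1-\rho)^{c_T}$. Here $c_T$ counts the named elements of $T$, and $a_T$ counts its missed elements other than the first element revealed in the cell. After each reveal, name an unrevealed and unnamed element $z$ that maximizes $\sum_{T\ni z}\varphi_T$, if one exists. As in Section~\ref{sec:potential}, each naming lowers $\sum_T\varphi_T$ by at least as much as the next reveal raises it. So $\varphi_T\le1$ throughout. Since $a_T+c_T\le|T|$,
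\[
2\rho\,a_T\le a_T\log\frac{1+\rho}{1-\rho}\le|T|\log\frac1{1-\rho}+\log\frac1{\lambda_T}\le(\rho+\rho^2)|T|+\log\frac1{\lambda_T}.
\]
Hence $|M\cap T|\le a_T+1\le|T|/2+|T|/q+q\log(2/\lambda_T)$. This is at least as strong as the bound of Lemma~\ref{lem:game} with $1/2$ in place of $1/e$, and it never fails. The same summation over cells gives $\dl(O,K)\ge1/2$.
\end{proof}

The following adaptation of a two-language argument of Charikar and Pabbaraju \cite{CP} shows why Theorem~\ref{thm:query} is stated for full enumeration.

\begin{prop}\label{prop:noquery}
No deterministic membership-query algorithm is valid under partial enumeration for all collections $\{L_1,L_2\}$.
\end{prop}

\begin{proof}
We build the languages while running the algorithm. At step $t$, let $w_t$ be a string whose membership is still undecided, and put it in both languages. Whenever the algorithm queries or outputs an undecided string, put that string in exactly one language, alternating between the two.

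Suppose some step never finishes. If infinitely many strings are decided during that step, both languages are infinite. Otherwise put all undecided strings in both. In either case the algorithm fails to halt on the beginning of a legal enumeration.

If every step finishes, then $C=\{w_1,w_2,\dots\}$ is an infinite subset of both languages. Each output $o_t$ lies in $S_t$ or outside one of the two languages. So the algorithm errs infinitely often for at least one of the two possible targets.
\end{proof}

\section{Conclusion}

Under partial enumeration, the density that a valid algorithm can guarantee is governed by the finite intersections of the candidate languages. The optimum is a $1/2$ fraction of the benchmark $\beta$ for deterministic algorithms and a $1-1/e$ fraction for randomized ones, on every collection. Both fractions can be achieved along countably many test families of subexponential growth at once.

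One case is not settled here. At a positive growth rate we have the optimal worst-case deterministic bound $\beta\,\delta(h/\beta)$, and we know that the randomized constant falls below $1-1/e$, but we do not determine its value. Our rounding needs the weights of the tests to change slowly from step to step, while exponentially many tests call for weights that change by a constant factor. It would be interesting to find a rounding that works in that regime.

\begin{thebibliography}{99}

\bibitem{AKSS} N.~Alon, M.~Krivelevich, J.~Spencer, and T.~Szab\'o. Discrepancy games. \emph{Electronic Journal of Combinatorics}, 12:R51, 2005.

\bibitem{Angluin} D.~Angluin. Inductive inference of formal languages from positive data. \emph{Information and Control}, 45:117--135, 1980.

\bibitem{Beck} J.~Beck. \emph{Combinatorial Games: Tic-Tac-Toe Theory}. Cambridge University Press, 2008.

\bibitem{CLSWZ} Z.~Cai, S.~Li, Y.~Shen, K.~Wang, and P.~Zhang. Dense language generation made simple: Deterministic, randomized, and multi-order algorithms. arXiv:2608.01320, 2026.

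\bibitem{CP} M.~Charikar and C.~Pabbaraju. Exploring facets of language generation in the limit. In \emph{COLT}, 2025.

\bibitem{ES} P.~Erd\H{o}s and J.~L.~Selfridge. On a combinatorial game. \emph{Journal of Combinatorial Theory, Series A}, 14:298--301, 1973.

\bibitem{Gold} E.~M.~Gold. Language identification in the limit. \emph{Information and Control}, 10:447--474, 1967.

\bibitem{KVV} R.~M.~Karp, U.~V.~Vazirani, and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem{KMSV} J.~Kleinberg, A.~Mehrotra, A.~Saberi, and G.~Velegkas. On language generation in the limit with bounded memory. arXiv:2605.30324, 2026.

\bibitem{KM} J.~Kleinberg and S.~Mullainathan. Language generation in the limit. In \emph{NeurIPS}, 2024.

\bibitem{KW25} J.~Kleinberg and F.~Wei. Density measures for language generation. In \emph{FOCS}, 2025.

\bibitem{KW} J.~Kleinberg and F.~Wei. Language generation and identification from partial enumeration: Tight density bounds and topological characterizations. In \emph{STOC}, 2026. Theorem numbers refer to the arXiv version of November 2025.

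\bibitem{KWBanach} J.~Kleinberg and F.~Wei. Validity, sparse holes, and breadth in language generation: Banach density, topology, and geometry. arXiv:2604.02385, 2026.

\bibitem{KWlocal} J.~Kleinberg and F.~Wei. Characterizing local breadth in language generation. arXiv:2611.14887, 2026.

\bibitem{LHSGJG} X.~Li, A.~Han, D.~Shi, Z.~Gao, J.~Jiang, and J.~Gao. Flood and harvest: The provable necessity of trivia for generating valuable mathematics via the lens of language generation in the limit. arXiv:2606.14688, 2026.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{MSVV} A.~Mehta, A.~Saberi, U.~Vazirani, and V.~Vazirani. AdWords and generalized online matching. \emph{Journal of the ACM}, 54(5), 2007.

\end{thebibliography}

\end{document}
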